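\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{\bf A short proof of convergence to self-similarity for a degenerate parabolic equation with spatially-dependent absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar and Lauren\c{c}ot recently proved that non-negative finite energy solutions to
\begin{equation*}
\partial_tu=\Delta u^m-|x|^{\sigma}u^m, \quad (t,x)\in(0,\infty)\times\R^N,
\end{equation*}
with $m>1$ and $\sigma>N(m-1)/(m+1)$, converge after rescaling to a unique stationary profile, which also yields a universal upper bound. A short proof of this result is given. Time averages of the rescaled solution are subsolutions to the stationary equation, and a single elliptic comparison lemma then provides the upper bound, the uniqueness of the profile and the compactness needed to reach it. Neither a Lyapunov functional nor regularity theory for degenerate parabolic equations is required. The same proof covers all $\sigma>0$ and all non-trivial bounded non-negative initial conditions.
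\end{abstract}

\section{Introduction}

This paper is concerned with the behavior as $t\to\infty$ of non-negative solutions to
\begin{subequations}\label{CP}
\begin{align}
\partial_t u&=\Delta u^m-|x|^{\sigma}u^m, \quad (t,x)\in(0,\infty)\times\R^N,\label{eq1}\\
u(0,x)&=u_0(x), \quad x\in\R^N,
\end{align}
\end{subequations}
where $N\ge1$ and
\begin{equation}\label{range}
m>1, \quad \sigma>0.
\end{equation}
Eq.~\eqref{eq1} is the borderline case $p=m$ in the family $\partial_tu=\Delta u^m-|x|^\sigma u^p$. For $p>m$, the large time behavior is described in \cite{KP86}, among other works, when $\sigma=0$, and in \cite{IM25} when $\sigma>0$. For $1<p<m$ the absorption prevails; we refer to \cite{CV99} for the one-dimensional dynamics when $\sigma=0$ and to \cite{IM26} for the self-similar solutions when $\sigma>0$. For $p=m$ and $\sigma=0$, a rescaling leads to an equation of Fisher-KPP type and to traveling waves \cite{KR04}.

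Iagar and Lauren\c{c}ot \cite{IL26} discovered that the dynamics of \eqref{CP} is instead governed by a solution in separate variables when
\begin{equation*}
\sigma>\sigma_0:=\frac{N(m-1)}{m+1}.
\end{equation*}
Their proof, which is the only one we are aware of, rests on the variational structure of the equation, and the threshold $\sigma_0$ is dictated by that structure. Our purpose is to give a much shorter proof. It turns out to work in the whole range \eqref{range}.

\paragraph*{Notation.} We set
\begin{equation*}
q:=\frac1m\in(0,1), \qquad L:=-\Delta+|x|^\sigma, \qquad \E(z):=\int \big(|\nabla z|^2+|x|^\sigma z^2\big)\,dx.
\end{equation*}
Integrals and function spaces are over $\R^N$ unless otherwise indicated, and the subscript $+$ on a space denotes its non-negative elements. Inequalities between measurable functions of $x$ are meant almost everywhere. The energy class is
\begin{equation*}
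\X_+:=\big\{z\in L^{m+1}_+\ :\ z^m\in H^1,\ \E(z^m)<\infty\big\}.
\end{equation*}
It is defined in \cite{IL26} with $\dot H^1$ in place of $H^1$. This gives the same set, since a function with gradient in $L^2$ belongs to $L^2_{\rm loc}$, and $|x|^\sigma\ge1$ outside the unit ball.

\paragraph*{Main results.} In the self-similar variables
\begin{equation}\label{resc}
v(s,x):=[1+(m-1)t]^{1/(m-1)}u(t,x), \quad s:=\frac{\ln[1+(m-1)t]}{m-1},
\end{equation}
the Cauchy problem \eqref{CP} reads
\begin{equation}\label{CP2}
\partial_sv+Lv^m=v \quad\text{in } (0,\infty)\times\R^N, \qquad v(0)=u_0.
\end{equation}
A stationary solution to \eqref{CP2} is a function $\varphi\ge0$ such that $V=\varphi^m$ solves
\begin{equation}\label{EE}
LV=V^q \quad\text{in } \R^N.
\end{equation}
By a solution (subsolution, supersolution) to \eqref{EE} we always mean a non-negative function $V\in H^1_{\rm loc}$ satisfying $LV=V^q$ ($LV\le V^q$, $LV\ge V^q$) in the sense of distributions.

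\begin{theorem}\label{th.uniq}
Assume \eqref{range}. The set $L^\infty_+\cup\X_+$ contains exactly one non-trivial stationary solution $\varphi$ to \eqref{CP2}. It has the following properties:
\begin{itemize}
\item[$\triangleright$] $\varphi$ is positive, bounded, smooth in $\R^N\setminus\{0\}$, and of class $C^{2,\alpha}_{\rm loc}(\R^N)$ for every $\alpha\in(0,1)$ with $\alpha\le\sigma$;
\item[$\triangleright$] $\varphi$ is a non-increasing function of $|x|$ and
\begin{equation}\label{tail}
\lim_{|x|\to\infty}|x|^{\sigma/(m-1)}\varphi(x)=1;
\end{equation}
\item[$\triangleright$] $\varphi\in\X_+$ if $\sigma>\sigma_0$.
\end{itemize}
\end{theorem}

In particular, \eqref{EE} has a non-trivial solution for $\sigma\in(0,\sigma_0]$, as was expected in \cite{IL26}. The profile $\varphi$ attracts all non-trivial solutions.

\begin{theorem}\label{th.conv}
Assume \eqref{range} and let $u_0\in L^\infty_+$, $u_0\not\equiv0$. The unique weak solution $v$ to \eqref{CP2} satisfies
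\begin{equation}\label{conv}
\lim_{s\to\infty}\|v(s)-\varphi\|_r=0 \quad\text{for all } r\in[1,\infty] \text{ with } r>\frac{N(m-1)}{\sigma},
\end{equation}
and
\begin{equation}\label{giant}
v(s)\le\left(\frac{e^{(m-1)s}}{e^{(m-1)s}-1}\right)^{1/(m-1)}\varphi \quad\text{in }\R^N, \quad s>0.
\end{equation}
If $\sigma>\sigma_0$, then \eqref{conv} includes all $r\in[m+1,\infty]$, and $v(s)\in L^\infty\cap\X_+$ for every $s>0$. In particular, \eqref{CP2} is then well-posed in $L^\infty\cap\X_+$.
\end{theorem}

As in \cite{IL26}, weak solutions are defined for bounded data, and well-posedness in $L^\infty\cap\X_+$ means that the solution exists, is unique and stays in this set. In Section~\ref{sec.unb} we add continuous dependence on $u_0$ in a weighted $L^1$-norm and extend the conclusions to unbounded $u_0\in\X_+$. Undoing \eqref{resc} gives the following reformulation.

\begin{corollary}\label{cor.conv}
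Set $U(t,x):=[1+(m-1)t]^{-1/(m-1)}\varphi(x)$. For $u_0$ and $r$ as in Theorem~\ref{th.conv}, the solution $u$ to \eqref{CP} satisfies
\begin{equation*}
\lim_{t\to\infty}t^{1/(m-1)}\|u(t)-U(t)\|_r=0, \qquad u(t)\le[(m-1)t]^{-1/(m-1)}\varphi, \quad t>0.
\end{equation*}
\end{corollary}

For $\sigma>\sigma_0$, these statements contain \cite[Theorems~1.1 and~1.2, Corollary~1.3]{IL26}, up to two necessary adjustments. First, the assumption $u_0\not\equiv0$ is implicit there. Second, the $C^{2,\alpha}$-regularity is stated there for all $\alpha\in(0,1/m)$. Theorem~\ref{th.uniq} gives this if $\sigma\ge1/m$, and away from the origin in any case. At the origin, however, no exponent $\alpha\in(\sigma,1)$ is possible, because $|x|^\sigma=(\Delta\varphi^m+\varphi)/\varphi^m$ would then be of class $C^{0,\alpha}$ near $x=0$.

Let us now outline the proof. We use the rescaling $w=[(m-1)t]^{1/(m-1)}u$, which is non-decreasing in time. By this monotonicity and Jensen's inequality, every average $F$ of $w^m$ over an interval of logarithmic time is a subsolution to \eqref{EE}. A comparison lemma for \eqref{EE}, which requires no decay at infinity, places $F$ below an explicit decaying barrier. The equation then shows that, for intervals of length one, $\Delta F$ is locally bounded uniformly in time. These averages therefore converge uniformly, and so does $w^m$, which lies between two of them. The limit solves \eqref{EE}, which settles existence, and the same comparison lemma gives uniqueness.

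Apart from elementary real analysis, we rely only on three textbook facts about linear elliptic equations and on the well-posedness of \eqref{CP} in $L^\infty_+$ from \cite{ILS24}, which is also the starting point of \cite{IL26}. No result proved in \cite{IL26} is used. The following ingredients of that work are no longer needed:
\begin{itemize}
\item[$\triangleright$] for the stationary problem, the Caffarelli-Kohn-Nirenberg inequalities, minimization and rearrangement, Moser iteration, and the sliding argument with expansions at the origin for radial uniqueness;
\item[$\triangleright$] for the evolution, the energy dissipation inequality, the $L^{m+1}$--$L^\infty$ estimate, the propagation of radial monotonicity, the study of $\omega$-limit sets, and the H\"older estimates for degenerate parabolic equations.
\end{itemize}

Several of the ideas we use have a long history. The time monotonicity and its proof by scaling are due to B\'enilan and Crandall \cite{BC81}. It serves in \cite{IL26} to exclude a trivial limit and to deduce \eqref{giant} from the convergence. Obtaining the profile as the monotone limit of the rescaled solution, through the equation integrated in time, is the approach of V\'azquez \cite{Va04} to the theorem of Aronson and Peletier \cite{AP81} on the porous medium equation in a bounded domain, where the universal bound is known as the \emph{friendly giant}. Related results in $\R^N$, for equations with a rapidly decaying density, are found in \cite{KRV10,GMP15}. Our comparison lemma is in the spirit of the uniqueness theorems for sublinear equations in \cite{BO86,BK92}, and its proof combines Picone's inequality with exponential weights as in \cite{Ag82}. What we add is that this lemma, applied to time averages, is enough to carry out the monotone approach for \eqref{CP}, uniform convergence included.

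The barriers also explain the role of $\sigma_0$. They give the next result, which is derived in \cite[Section~5]{IL26} from a Pohozaev identity.

\begin{proposition}\label{prop.ne}
If $m>1$ and $\sigma\in[0,\sigma_0]$, then zero is the only stationary solution to \eqref{CP2} in $\X_+$.
\end{proposition}

Section~\ref{sec.aux} contains the time monotonicity, the comparison lemma and the barriers. In Section~\ref{sec.stat} we show that there is at most one profile and describe it. Its existence and the convergence are proved together in Section~\ref{sec.conv}, and Proposition~\ref{prop.ne} is proved in Section~\ref{sec.ne}.

\section{Auxiliary results}\label{sec.aux}

We assume \eqref{range} in Sections~\ref{sec.aux}--\ref{sec.conv}.

\subsection{Well-posedness and time monotonicity}

\begin{definition}\label{def.ws}
Let $u_0\in L^\infty_+$. A function $u\in L^\infty_+((0,\infty)\times\R^N)$ is a weak solution to \eqref{CP} if, for all $T>0$, we have $u^m\in L^2((0,T),H^1_{\rm loc})$ and
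\begin{equation*}
\int_0^T\!\!\int\big[(u_0-u)\partial_t\zeta+\nabla u^m\cdot\nabla\zeta+|x|^\sigma u^m\zeta\big]\,dxdt=0, \quad \zeta\in C^1_c([0,T)\times\R^N).
\end{equation*}
Weak solutions to \eqref{CP2} are their images under \eqref{resc}.
\end{definition}

The next result is proved in \cite[Section~2]{ILS24}, for the more general absorption $|x|^\sigma u^p$ with any $p>0$.

\begin{proposition}[\cite{ILS24}]\label{prop.wp}
For each $u_0\in L^\infty_+$, problem \eqref{CP} has exactly one weak solution. If $u_0\le\tilde u_0$, then the corresponding weak solutions satisfy $u\le\tilde u$.
\end{proposition}

Taking test functions of product form, we see as usual that, after a modification on a null set of times, $u$ is weakly-$*$ continuous from $[0,\infty)$ to $L^\infty$ and
\begin{equation}\label{weak}
\int u(t)\vartheta\,dx+\int_0^t\!\!\int u^m\,L\vartheta\,dxdt'=\int u_0\vartheta\,dx, \quad t\ge0,\ \vartheta\in C_c^\infty.
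\end{equation}
We always use this representative, for which the comparison holds at every time. Define
\begin{equation}\label{def.w}
w(\tau,x):=e^{\tau}u\left(\frac{e^{(m-1)\tau}}{m-1},x\right), \quad (\tau,x)\in\R\times\R^N.
\end{equation}
By \eqref{weak}, for each $\vartheta\in C_c^\infty$ the function $\tau\mapsto\int w(\tau)\vartheta\,dx$ is locally Lipschitz continuous, and
\begin{equation}\label{eq.w}
\frac{d}{d\tau}\int w\vartheta\,dx+\int w^m\,L\vartheta\,dx=\int w\vartheta\,dx \quad\text{for a.e. }\tau\in\R.
\end{equation}

\begin{lemma}\label{lem.mon}
We have $w(\tau)\le w(\tau+h)$ for all $\tau\in\R$ and $h>0$. If $u_0\not\equiv0$, then $w(\tau)\not\equiv0$ for all $\tau\in\R$.
\end{lemma}

\begin{proof}
Following \cite{BC81}, we note that $e^hu(e^{(m-1)h}t,x)$ is the weak solution with initial condition $e^hu_0\ge u_0$. By Proposition~\ref{prop.wp}, it lies above $u(t,x)$, which is the first claim. If $u_0\not\equiv0$, then $u(t)\not\equiv0$ for all small $t>0$ by weak-$*$ continuity, and the second claim follows from the first.
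\end{proof}

\subsection{An elliptic comparison lemma}

By mollification, the inequalities defining sub- and supersolutions may be tested with any non-negative compactly supported function in $H^1$. We shall use twice the identity
\begin{equation}\label{cut}
\int\big(\nabla z\cdot\nabla(\eta^2z)+|x|^\sigma\eta^2z^2\big)\,dx=\E(\eta z)-\int z^2|\nabla\eta|^2\,dx,
\end{equation}
valid for $z\in H^1_{\rm loc}$ and $\eta$ Lipschitz continuous with compact support.

\begin{lemma}\label{lem.comp}
Let $W\in L^2\cup L^\infty$ be a subsolution to \eqref{EE} and let $Z\in C^2$ be a positive and bounded supersolution. Then $W\le Z$.
\end{lemma}

\begin{proof}
Set $D:=(W-Z)_+$ and $f:=\eta D$, with $\eta$ as above. By concavity,
\begin{equation*}
L(W-Z)\le W^q-Z^q\le qZ^{q-1}(W-Z).
\end{equation*}
Testing with $\eta^2D$ and using \eqref{cut} with $z=D$, we obtain
\begin{equation}\label{c1}
\E(f)\le q\int Z^{q-1}f^2\,dx+\int D^2|\nabla\eta|^2\,dx.
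\end{equation}
Next, we multiply $Z^q\le LZ$ by the compactly supported function $f^2/Z\in W^{1,1}$ and integrate by parts. Picone's inequality
\begin{equation*}
\nabla Z\cdot\nabla\frac{f^2}{Z}=|\nabla f|^2-\Big|\nabla f-\frac fZ\nabla Z\Big|^2\le|\nabla f|^2
\end{equation*}
then gives
\begin{equation}\label{c2}
\int Z^{q-1}f^2\,dx\le\E(f).
\end{equation}
Since $q<1$, it follows from \eqref{c1} and \eqref{c2} that
\begin{equation*}
c\int D^2\eta^2\,dx\le\int D^2|\nabla\eta|^2\,dx, \qquad c:=(1-q)\|Z\|_\infty^{q-1}>0.
\end{equation*}
Fix $\varepsilon\in(0,\sqrt c)$, take $\eta=(e^{-\varepsilon|x|}-\delta)_+$ and let $\delta\downarrow0$. This yields
\begin{equation*}
c\int D^2e^{-2\varepsilon|x|}\,dx\le\varepsilon^2\int D^2e^{-2\varepsilon|x|}\,dx.
\end{equation*}
The integral is finite because $0\le D\le W$. Hence $D\equiv0$.
\end{proof}

\subsection{Barriers}

For $k>0$ we set
\begin{equation*}
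\psi_k(x):=\big((k+2)^2+|x|^2\big)^{-k/2}, \qquad\text{and}\qquad \psi:=\psi_\theta \ \text{ with }\ \theta:=\frac{\sigma}{1-q}=\frac{m\sigma}{m-1}.
\end{equation*}

\begin{lemma}\label{lem.bar}
We have $L\psi_k>0$ in $\R^N$ for every $k>0$. Moreover, there are $a,A>0$, depending only on $N$, $m$ and $\sigma$, such that $a\psi$ is a subsolution and $A\psi$ is a supersolution to \eqref{EE}.
\end{lemma}

\begin{proof}
With $\rho:=(k+2)^2+|x|^2$, we compute
\begin{equation*}
\frac{L\psi_k}{\psi_k}=|x|^\sigma+\frac{kN}{\rho}-\frac{k(k+2)|x|^2}{\rho^2}.
\end{equation*}
The last fraction is smaller than $k/\rho$ if $|x|\le1$, and smaller than $1\le|x|^\sigma$ if $|x|\ge1$. Thus $L\psi_k>0$. For $k=\theta$ we have $\psi^{1-q}=\rho^{-\sigma/2}$, so that the positive continuous function $L\psi/\psi^q$ tends to $1$ as $|x|\to\infty$. It therefore lies between two positive constants. Replacing $\psi$ by $\lambda\psi$ multiplies this quotient by $\lambda^{1-q}$, and it suffices to take $a$ small and $A$ large.
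\end{proof}

\subsection{Linear elliptic theory}

We recall three classical facts, see \cite[Chapters~2 and~4, Theorems~6.17 and~3.5]{GT01}. In the first two, $\Delta F$ is taken in the sense of distributions, and $F$ is locally the sum of a Newtonian potential and a harmonic function.
\begin{itemize}
\item[(E1)] If $|F|\le M$ and $|\Delta F|\le M$ in $B(0,2R)$, then $F$ is of class $C^1$ in this ball and $|\nabla F|\le C(N,R)M$ in $B(0,R)$.
\item[(E2)] If $\Delta F\in C^{j,\alpha}_{\rm loc}$ in an open set, with $j\ge0$ and $\alpha\in(0,1)$, then $F\in C^{j+2,\alpha}_{\rm loc}$ there.
\item[(E3)] If $F\in C^2$ satisfies $F\ge0$, $F\not\equiv0$ and $LF\ge0$ in $\R^N$, then $F>0$ in $\R^N$.
\end{itemize}

\section{Stationary solutions}\label{sec.stat}

In this section, $V\in L^2\cup L^\infty$ is a non-trivial solution to \eqref{EE}. This covers $V=\varphi^m$ for any non-trivial stationary solution $\varphi\in L^\infty_+\cup\X_+$. Such a function is constructed in Section~\ref{sec.conv}.

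\subsection{Boundedness, regularity and uniqueness}

\begin{proposition}\label{prop.uniq}
There is at most one such $V$. It satisfies
\begin{equation}\label{two}
a\psi\le V\le A\psi,
\end{equation}
and both $V$ and $V^q$ have the regularity stated in Theorem~\ref{th.uniq}.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem.comp} and~\ref{lem.bar} give $V\le A\psi$. Hence $\Delta V=|x|^\sigma V-V^q$ is locally bounded and $V\in C^1$ by (E1). Then $\Delta V$ is locally H\"older continuous, so that $V\in C^2$ by (E2) and $V>0$ by (E3). We may now take $Z=V$ in Lemma~\ref{lem.comp}. This shows that $a\psi\le V$, and that any other non-trivial solution $\tilde V\in L^2\cup L^\infty$ satisfies $\tilde V\le V$. Exchanging the roles of the two solutions gives $\tilde V=V$.

Finally, since $V>0$, the function $V^q$ is locally as regular as $V$. Thus $\Delta V\in C^{0,\alpha}_{\rm loc}$ for $\alpha\in(0,1)$ with $\alpha\le\sigma$, and $V\in C^{2,\alpha}_{\rm loc}$ by (E2). Repeated use of (E2) gives smoothness in $\R^N\setminus\{0\}$.
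\end{proof}

\subsection{Symmetry, monotonicity and behavior at infinity}

\begin{proposition}\label{prop.shape}
The function $V$ is a non-increasing function of $|x|$, and $|x|^\theta V(x)\to1$ as $|x|\to\infty$.
\end{proposition}

\begin{proof}
Eq.~\eqref{EE} is invariant under orthogonal transformations, so $V$ is radially symmetric by uniqueness.

\medskip
\noindent\textbf{Step~1. Monotonicity.} Suppose that $V(x_1)<V(x_2)$ with $|x_1|<|x_2|$. Let $y$ minimize $V$ on $\{|x|\le|x_2|\}$, and let $z$ maximize $V$ on $\{|x|\ge|y|\}$; the maximum is attained since $V$ vanishes at infinity. Then $V(y)<V(x_2)\le V(z)$, and radial symmetry forces $|y|<|x_2|$ and $|z|>|y|$. Both extrema are thus interior, and $\Delta V(y)\ge0\ge\Delta V(z)$. Since $\Delta V=V(|x|^\sigma-V^{q-1})$, we find
\begin{equation*}
|y|^\sigma\ge V^{q-1}(y)>V^{q-1}(z)\ge|z|^\sigma,
\end{equation*}
which contradicts $|z|>|y|$.

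\medskip
\noindent\textbf{Step~2. Behavior at infinity.} By \eqref{EE} and \eqref{two}, the function $V_R(x):=R^\theta V(Rx)$ satisfies
\begin{equation*}
|x|^\sigma V_R-V_R^q=R^{-\sigma-2}\Delta V_R, \qquad aR^\theta\psi(Rx)\le V_R(x)\le A|x|^{-\theta}.
\end{equation*}
By Step~1 and Helly's selection theorem, any sequence $R_j\to\infty$ has a subsequence along which $V_{R_j}(x)$ converges for every $x\ne0$. The limit $Y$ is a non-increasing function of $|x|$ with $Y\ge a|x|^{-\theta}>0$. We test the equation for $V_R$ with $\vartheta\in C_c^\infty(\R^N\setminus\{0\})$, move the Laplacian onto $\vartheta$, and obtain $|x|^\sigma Y=Y^q$ a.e.\ by dominated convergence. Hence $Y=|x|^{-\theta}$ a.e., and then at every $x\neq0$ because $Y$ is monotone. The limit does not depend on the sequence, so $R^\theta V(Rx)\to1$ as $R\to\infty$ for $|x|=1$.
\end{proof}

\section{Convergence}\label{sec.conv}

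\subsection{Bounded initial conditions}

Let $u_0\in L^\infty_+$, $u_0\not\equiv0$, and let $w$ be given by \eqref{def.w}. For $\tau\in\R$ and $h>0$, we introduce the time average
\begin{equation*}
F_{\tau,h}:=\frac1h\int_\tau^{\tau+h}w^m(\tau')\,d\tau'.
\end{equation*}
It belongs to $L^\infty_+\cap H^1_{\rm loc}$ by Definition~\ref{def.ws}. Integrating \eqref{eq.w} gives, in the sense of distributions,
\begin{equation}\label{key}
LF_{\tau,h}=\frac1h\int_\tau^{\tau+h}w(\tau')\,d\tau'-\frac{w(\tau+h)-w(\tau)}{h}.
\end{equation}

\begin{lemma}\label{lem.av}
Each $F_{\tau,h}$ is a subsolution to \eqref{EE}, and
\begin{equation}\label{sand}
w^m(\tau)\le F_{\tau,h}\le w^m(\tau+h)\le A\psi.
\end{equation}
\end{lemma}

\begin{proof}
The average on the right-hand side of \eqref{key} is at most $F_{\tau,h}^q$ by Jensen's inequality, and the difference quotient is non-negative by Lemma~\ref{lem.mon}. Thus $F_{\tau,h}$ is a bounded subsolution, and $F_{\tau,h}\le A\psi$ by Lemma~\ref{lem.comp}. The first two inequalities in \eqref{sand} follow from Lemma~\ref{lem.mon}, and the last one from $w^m(\tau+h)\le F_{\tau+h,h}\le A\psi$.
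\end{proof}

\begin{proof}[Proof of Theorems~\ref{th.uniq} and~\ref{th.conv}]
We proceed in three steps.

\medskip
\noindent\textbf{Step~1. Existence of the profile and uniform convergence.} Write $F_\tau:=F_{\tau,1}$. By \eqref{key} and \eqref{sand}, the functions $F_\tau$ and $\Delta F_\tau=|x|^\sigma F_\tau-LF_\tau$ are bounded on each ball, uniformly in $\tau$. By (E1), so is $\nabla F_\tau$. Since $F_\tau$ is non-decreasing in $\tau$, it converges locally uniformly as $\tau\to\infty$ to a locally Lipschitz continuous function $V\le A\psi$. The convergence is uniform in $\R^N$, because $0\le V-F_\tau\le A\psi$ and $\psi$ vanishes at infinity. Now $F_{\tau-1}\le w^m(\tau)\le F_\tau\le V$ by \eqref{sand}, so that $\varphi:=V^q$ satisfies
\begin{equation}\label{unif}
0\le\varphi-w(\tau)\le\|V-F_{\tau-1}\|_\infty^q\longrightarrow0 \quad\text{as }\tau\to\infty.
\end{equation}
Letting $\tau\to\infty$ in \eqref{key} with $h=1$ gives $LV=V^q$, and $V\not\equiv0$ by Lemma~\ref{lem.mon}.

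We have thus constructed a non-trivial bounded solution to \eqref{EE}. Propositions~\ref{prop.uniq} and~\ref{prop.shape} now give Theorem~\ref{th.uniq}, except for its last item. In particular, $\varphi$ does not depend on $u_0$.

\medskip
\noindent\textbf{Step~2. Convergence in $L^r$ and upper bound.} If $r\in[1,\infty)$ and $r>N(m-1)/\sigma$, then $\varphi\in L^r$ by \eqref{two}. Hence $w(\tau)\to\varphi$ in $L^r$ by \eqref{unif} and dominated convergence, while the case $r=\infty$ is \eqref{unif} itself. Comparing \eqref{resc} and \eqref{def.w}, we have
\begin{equation}\label{vw}
v(s)=\left(\frac{e^{(m-1)s}}{e^{(m-1)s}-1}\right)^{1/(m-1)}w(\tau), \qquad e^{(m-1)\tau}=e^{(m-1)s}-1.
\end{equation}
The prefactor tends to $1$ as $s\to\infty$, which proves \eqref{conv}, and \eqref{giant} is the inequality $w(\tau)\le\varphi$.

\medskip
\noindent\textbf{Step~3. Finite energy.} Assume $\sigma>\sigma_0$, that is, $m+1>N(m-1)/\sigma$. Then $\varphi\in L^{m+1}$ and $V\in L^{1+q}\cap L^\infty\subset L^2$. Let $F\le V$ be a subsolution to \eqref{EE}. We test $LF\le F^q$ with $\eta^2F$, where $\eta:=\min\{1,(2-|x|/R)_+\}$, and deduce from \eqref{cut} that
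\begin{equation*}
\int_{B(0,R)}\big(|\nabla F|^2+|x|^\sigma F^2\big)\,dx\le\E(\eta F)\le\int V^{1+q}\,dx+\frac{\|V\|_2^2}{R^2}.
\end{equation*}
Letting $R\to\infty$ gives $F\in H^1$ and $\E(F)\le\|\varphi\|_{m+1}^{m+1}$.

The choice $F=V$ shows that $\varphi\in\X_+$. We next choose $F=F_{\tau,h}$, which lies below $V$ by \eqref{unif}, and let $h$ decrease to zero along a sequence. Then $w(\tau+h)$ is non-increasing along this sequence and converges weakly-$*$ to $w(\tau)$, hence also almost everywhere. By \eqref{sand} and dominated convergence, $F_{\tau,h}\to w^m(\tau)$ in $L^2$. Weak lower semicontinuity then yields
\begin{equation}\label{energy}
w^m(\tau)\in H^1, \qquad \E(w^m(\tau))\le\|\varphi\|_{m+1}^{m+1}, \quad \tau\in\R.
\end{equation}
Since also $w(\tau)\le\varphi\in L^{m+1}\cap L^\infty$, it follows from \eqref{vw} that $v(s)\in L^\infty\cap\X_+$ for all $s>0$. Together with Proposition~\ref{prop.wp}, this completes the proof.
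\end{proof}

\subsection{Continuous dependence and unbounded initial conditions}\label{sec.unb}

Fix $k>N+\sigma$ and set $\chi:=\psi_k$. The function $\chi$, its derivatives and $|x|^\sigma\chi$ are integrable, so a cut-off argument shows that \eqref{weak} holds with $\vartheta=\chi$. We now argue as in \cite{CT80}. Given $u_0,\tilde u_0\in L^\infty_+$, let $\overline u$ and $\underline u$ be the solutions starting from $\max\{u_0,\tilde u_0\}$ and $\min\{u_0,\tilde u_0\}$. Then $|u-\tilde u|\le\overline u-\underline u$ by comparison. Subtracting the identities \eqref{weak} for $\overline u$ and $\underline u$ and recalling that $L\chi>0$, we obtain
\begin{equation*}
\int|u(t)-\tilde u(t)|\chi\,dx\le\int|u_0-\tilde u_0|\chi\,dx, \quad t\ge0.
\end{equation*}
The map $u_0\mapsto u(t)$ therefore has a unique continuous extension to $L^1_+(\R^N,\chi\,dx)$, a set which contains $\X_+$ by H\"older's inequality.

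For $u_0\not\equiv0$ in this set, $u$ is the non-decreasing limit of the solutions $u_n$ starting from $\min\{u_0,n\}$. By \eqref{weak} for $u_n$ with $\vartheta=\chi$, the function $u^mL\chi$ is integrable on $(0,\infty)\times\R^N$. We may thus let $n\to\infty$ in \eqref{weak}, and $u$ solves \eqref{CP} in that sense. The rescaled functions satisfy $w_1\le w_n\le w\le\varphi$, so \eqref{conv} and \eqref{giant} remain true. If $\sigma>\sigma_0$, then \eqref{energy} also passes to the limit, and $v(s)\in L^\infty\cap\X_+$ for all $s>0$.

\section{Non-existence of finite energy stationary solutions for $\sigma\le\sigma_0$}\label{sec.ne}

\begin{proof}[Proof of Proposition~\ref{prop.ne}]
Suppose that $\varphi\in\X_+$ is a non-trivial stationary solution. If $\sigma>0$, then $\varphi^m\ge a\psi$ by \eqref{two}. If $\sigma=0$, the constant $1$ solves \eqref{EE}, and the proofs of Lemma~\ref{lem.comp} and of \eqref{two} apply unchanged with $\psi\equiv1$ and $a=A=1$. In both cases there is $c>0$ such that
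\begin{equation*}
\varphi^{m+1}(x)\ge c\,(1+|x|)^{-N\sigma/\sigma_0}, \quad x\in\R^N.
\end{equation*}
For $\sigma\le\sigma_0$ the right-hand side is not integrable, which contradicts $\varphi\in L^{m+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag82}
S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AP81}
D.~G. Aronson and L.~A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, \emph{J. Differential Equations} 39 (1981), 378--412.

\bibitem{BC81}
Ph.~B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins University Press, 1981, 23--39.

\bibitem{BK92}
H.~Brezis and S.~Kamin, Sublinear elliptic equations in $\R^n$, \emph{Manuscripta Math.} 74 (1992), 87--106.

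\bibitem{BO86}
H.~Brezis and L.~Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.

\bibitem{CV99}
M.~Chaves and J.~L. V\'azquez, Free boundary layer formation in nonlinear heat propagation, \emph{Comm. Partial Differential Equations} 24 (1999), 1945--1965.

\bibitem{CT80}
M.~G. Crandall and L.~Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{GT01}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{GMP15}
G.~Grillo, M.~Muratori and F.~Punzo, On the asymptotic behaviour of solutions to the fractional porous medium equation with variable density, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 5927--5962.

\bibitem{IL26}
R.~G. Iagar and Ph.~Lauren\c{c}ot, Convergence to self-similarity for a degenerate parabolic equation with fast-growing spatially-dependent absorption, arXiv:2606.16430 (2026).

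\bibitem{ILS24}
R.~G. Iagar, Ph.~Lauren\c{c}ot and A.~S\'anchez, Self-similar shrinking of supports and non-extinction for a nonlinear diffusion equation with spatially inhomogeneous strong absorption, \emph{Commun. Contemp. Math.} 26 (2024); arXiv:2204.09307.

\bibitem{IM25}
R.~G. Iagar and D.-R. Munteanu, A porous medium equation with spatially inhomogeneous absorption. Part II: Large time behavior, arXiv:2508.11046 (2025).

\bibitem{IM26}
R.~G. Iagar and D.-R. Munteanu, A porous medium equation with dominating weighted absorption: three types of self-similar solutions, arXiv:2609.20397 (2026).

\bibitem{KP86}
S.~Kamin and L.~A. Peletier, Large time behaviour of solutions of the porous media equation with absorption, \emph{Israel J. Math.} 55 (1986), 129--146.

\bibitem{KRV10}
S.~Kamin, G.~Reyes and J.~L. V\'azquez, Long time behavior for the inhomogeneous PME in a medium with rapidly decaying density, \emph{Discrete Contin. Dyn. Syst.} 26 (2010), 521--549.

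\bibitem{KR04}
S.~Kamin and P.~Rosenau, Convergence to the travelling wave solution for a nonlinear reaction-diffusion equation, \emph{Rend. Lincei Mat. Appl.} 15 (2004), 271--280.

\bibitem{Va04}
J.~L. V\'azquez, The Dirichlet problem for the porous medium equation in bounded domains. Asymptotic behavior, \emph{Monatsh. Math.} 142 (2004), 81--111.

\end{thebibliography}

\end{document}
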